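\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem*{TI}{Theorem I}
\newtheorem*{TII}{Theorem II}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathcal X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Unique continuation for equations of KdV type]{A short proof of unique continuation for\\ high order equations of Korteweg-de Vries type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaza proved that two solutions of an equation of Korteweg-de Vries type of odd order $n\geq5$, such as an equation of the KdV hierarchy, coincide if their difference decays fast enough for $x>0$ at two times. We give a short proof, in which all the Carleman estimates come from one integration by parts for the operator $\frac d{dx}-z$. The proof also lowers the exponent of the required decay from $4/3+\epsilon$ to $n/(n-1)$.
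\end{abstract}
\maketitle

\section{Introduction}
We study real solutions $u=u(x,t)$ of
\begin{equation}
Lu+P(u,\partial_xu,\dots,\partial_x^pu)=0,\qquad L:=\partial_t+(-1)^{k+1}\partial_x^n,\label{eq}
\end{equation}
where $n=2k+1\geq5$, $p\leq n-2$, and the nonlinearity $P$ is a polynomial without constant or linear terms. The main examples are the equations of the KdV hierarchy of Lax \cite{L}, in which $p=n-2$ and $P$ is of the form
\begin{equation}
P=\sum_{d=2}^{k+1}\ \sum_{m_1+\dots+m_d=n-2(d-1)}a_{d,m}\,\partial_x^{m_1}u\cdots\partial_x^{m_d}u.\label{hier}
\end{equation}
For the initial value problem we refer to \cite{KPV1} and \cite{KP}. Our question is how fast the difference $w$ of two distinct solutions can decay, as $x\to+\infty$, at two different times.

Saut and Scheurer \cite{SS} established unique continuation from open sets for a class of equations containing KdV. Kenig, Ponce, and Vega \cite{KPV2,KPV3} showed that two solutions of KdV which agree on a half line at two times are equal. Escauriaza, Kenig, Ponce, and Vega \cite{EKPV} replaced vanishing on a half line by decay like $\exp(-ax_+^{3/2})$, where $x_+=\max(x,0)$. Dawson \cite{D} treated the fifth order case, and Isaza \cite{I} treated all odd orders. Isaza's main theorem gives $w\equiv0$, for $P$ as in \eqref{hier}, when $w$ decays like $\exp(-x_+^{4/3+\epsilon})$ at two times. His second theorem assumes $p\leq k$ and requires only the decay $\exp(-ax_+^{n/(n-1)})$ with $a$ large.

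The proof in \cite{I} has three independent parts. A weighted energy estimate, which uses the form \eqref{hier}, shows that exponential decay persists. Carleman estimates in mixed Lebesgue norms then give an upper bound for $w$. Finally, a Carleman estimate with a quadratic weight gives a lower bound; this requires expanding the conjugated operator and proving a combinatorial identity. Estimates of the last kind have since been obtained from Tr\`eves' identity by Huang, Huang, and Zheng \cite{HHZ}, for operators of even order, and by a systematic accounting of the integrations by parts by Fu and Gao \cite{FG}. These works offer alternatives to the third part only.

Here all three parts follow from one inequality for ordinary differential operators (Lemma \ref{ode}). After a Fourier transform in $t$, the operator $L$ is, up to sign, a product of $n$ factors $\partial_x-z$. We integrate by parts for a single factor and average over the roots $z$. Hardy's inequality supplies a term $1/(4x^2)$, which matches the decay of the coefficients in the equation for $w$. Weights that depend on $t$ are handled by averaging over Gaussian windows. In the proof of Theorem I we use only $L^2$ estimates, expand no conjugated operator of order $n$, and differentiate no coefficient.

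The order of the steps is that of \cite{EKPV,D,I}, and the individual devices are classical. Reduction to first order factors goes back to Calder\'on \cite{C}, and the same roots appear in the partial fractions of \cite[Section 3]{I}. Lemma \ref{ode} is a one-variable relative of Tr\`eves' identity \cite[Lemma 17.2.2]{H}. The Gaussian windows are a form of the usual localization of Carleman estimates, and the truncation of exponential weights follows Kato \cite{K}.

Our results are the following.

\begin{TI}
Let $n\geq5$ be odd, $p\leq n-2$, and $\alpha\geq\frac{n+1}3$. Let $w=u_1-u_2$, where
\[u_1,u_2\in C\big([0,1];H^{n+1}(\R)\cap L^2((1+x_+)^{2\alpha}dx)\big)\]
solve \eqref{eq}. If
\begin{equation}
w(0),\,w(1)\in L^2(e^{2ax_+^{n/(n-1)}}dx)\label{dec}
\end{equation}
for every $a>0$, then $w\equiv0$. In particular, $w\equiv0$ if $w(0),w(1)\in L^2(e^{2x_+^{4/3+\epsilon}}dx)$ for some $\epsilon>0$.
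\end{TI}

The last assertion holds because $n/(n-1)<4/3$, and it contains Theorem I of \cite{I}. The exponent $n/(n-1)$ is the one in the decay of the fundamental solution of $L$, and to our knowledge it is new for $p>k$. The gain comes from using the decay of $u_1$ and $u_2$ in the lower bound as well, where \cite{I} uses only their boundedness. We also recover Theorem II of \cite{I}.

\begin{TII}
For each odd $n\geq5$ there is $a=a(n)>0$ with the following property. Let $p\leq k$ and $\alpha\geq\frac{n+1}3$, and let $w=u_1-u_2$, where
\[u_1,u_2\in C\big([0,1];H^{n+1}(\R)\cap L^2((1+|x|)^{2\alpha}dx)\big)\]
solve \eqref{eq}. If \eqref{dec} holds for this $a$, then $w\equiv0$.
\end{TII}

The absence of linear terms is automatic in \eqref{hier}. It is left implicit in Theorem II of \cite{I}, whose proof, like ours, needs the coefficients of the equation for $w$ to decay.

Section \ref{scar} contains the Carleman estimates. In Section \ref{sexp} we deduce exponential decay, and in Section \ref{suni} a uniqueness theorem for a linear differential inequality. Theorems I and II follow in Section \ref{smain}.

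We write $\gamma:=n/(n-1)$, $I_m:=[m,m+1]$, $D_R:=[R,\infty)\times[0,1]$, $D:=D_1$, and $\|\cdot\|:=\|\cdot\|_{L^2(D)}$. The constants $C$ and $c$ are positive and never depend on the parameters $\lambda$, $M$, $N$, $m$. In Sections \ref{scar} and \ref{sexp} they depend only on $n$. We use Hardy's inequality $\int_0^\infty|f|^2/(4x^2)\,dx\leq\int_0^\infty|f'|^2dx$, for $f\in H^1_0(0,\infty)$, and the standard interpolation inequality \cite[Chapter 5]{AF}
\begin{equation}
\|f\|_{H^j(I_m)}\leq C\|f\|_{L^2(I_m)}^{1-j/l}\|f\|_{H^l(I_m)}^{j/l},\qquad 0\leq j<l\leq n+1.\label{int}
\end{equation}

\section{Estimates of Carleman type}\label{scar}
We begin with the inequality on which the paper rests.

\begin{lemma}\label{ode}
Let $h:[1,\infty)\to\R$ be $C^1$ and piecewise $C^2$, and let $s\in\mathbb C$. Let $\kappa\geq0$ be a continuous function such that
\begin{equation}
\kappa^2\leq\frac1{4x^2}+h''+(h'+\Re z)^2\quad\text{a.e., for every root $z$ of }z^n=s.\label{kap}
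\end{equation}
If $y\in H^n(\R)$ has compact support contained in $[1,\infty)$, then, with the convention $0^0=1$,
\[
\sum_{j=0}^{n-1}|s|^{2(n-1-j)/n}\int\kappa^2e^{2h}|y^{(j)}|^2\,dx\leq\int e^{2h}|y^{(n)}-sy|^2\,dx.
\]
\end{lemma}

\begin{proof}
For a root $z$, let $y_z:=\sum_{j=0}^{n-1}z^{n-1-j}y^{(j)}$, so that $y_z'-zy_z=y^{(n)}-sy$. Put $f:=e^{h-ix\Im z}y_z$ and $q:=h'+\Re z$. Then $|f'-qf|=e^h|y_z'-zy_z|$. An integration by parts, Hardy's inequality, and \eqref{kap} give
\[
\int e^{2h}|y^{(n)}-sy|^2=\int|f'-qf|^2=\int|f'|^2+\int(q'+q^2)|f|^2\geq\int\kappa^2e^{2h}|y_z|^2.
\]
Now average over the $n$ roots, counted with multiplicity. By the orthogonality of the $n$-th roots of unity, $\frac1n\sum_z|y_z|^2=\sum_j|s|^{2(n-1-j)/n}|y^{(j)}|^2$.
\end{proof}

Let $\X$ be the space of real functions in $L^2(\R_t;H^n(\R_x))\cap H^1(\R_t;L^2(\R_x))$ which vanish outside $D$. Let $f\in\X$ have compact support and let $\mu\in\R$. The Fourier transform in $t$ turns $L+\mu$ into $(-1)^{k+1}(\partial_x^n-s)$, where $s=(-1)^k(\mu+i\tau)$ and so $|s|\geq|\mu|$. If \eqref{kap} holds for all these $s$, then Lemma \ref{ode} and Plancherel's theorem give
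\begin{equation}
\sum_{j=0}^{n-1}|\mu|^{2(n-1-j)/n}\|\kappa e^h\partial_x^jf\|^2\leq\|e^h(L+\mu)f\|^2.\label{pl}
\end{equation}

We apply \eqref{pl} with two weights. For $\lambda\geq2$, $N\geq1$, and $R:=\lambda^{n-1}$, define
\[
\rho_N(x):=\begin{cases}e^{\lambda x},&x\leq N,\\ e^{\lambda N}(1+\lambda(x-N)),&x>N,\end{cases}
\qquad h_\lambda(x):=2\lambda x+\lambda R\,(e^{-x/R}-1).
\]
The function $\rho_N$ is convex and $C^1$, with $0<\rho_N'\leq\lambda\rho_N$ and $\rho_N\leq e^{\lambda x}$. For $x\geq0$ we have
\begin{equation}
\lambda\leq h_\lambda'\leq2\lambda,\qquad\lambda x\leq h_\lambda\leq2\lambda x,\qquad h_\lambda''=\lambda^{2-n}e^{-x/R}.\label{hl}
\end{equation}
Given a function $\psi(x,t)$, we set
\[
E(v):=\sum_{j=0}^{n-1}\lambda^{n-1-j}\|x^{-1}e^\psi\partial_x^jv\|.
\]

\begin{Theorem}\label{car}
The following estimates hold for every $v\in\X$ such that $E(v)<\infty$.

{\rm(i)} If $\psi=\log\rho_N(x)-(n\lambda)^nt$, then $E(v)\leq C\|e^\psi Lv\|$.

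{\rm(ii)} If $\psi=h_\lambda(x)-\frac M2(t-t_0)^2$, with $t_0\in\R$ and $0\leq M\leq4^{-n-1}\lambda^n$, then
\[E(v)\leq C\|e^\psi Lv\|+C\sqrt M\,\|e^\psi v\|_{L^2(D_R)}.\]
\end{Theorem}

\begin{proof}
We may assume that $v$ has compact support. Indeed, take a smooth function $0\leq\zeta\leq1$ equal to $1$ for $x\leq1$ and to $0$ for $x\geq2$, and let $\zeta_m(x):=\zeta(x/m)$. The commutator $L(\zeta_mv)-\zeta_mLv$ is supported in $D_m$ and is bounded by $Cx^{-1}\sum_{j<n}|\partial_x^jv|$. Since $E(v)<\infty$, its product with $e^\psi$ tends to $0$ in $L^2$ as $m\to\infty$. Hence the estimates for $\zeta_mv$ imply those for $v$.

(i) Let $h=\log\rho_N$ and $\mu=(n\lambda)^n$. We claim that each root of $z^n=(-1)^k(\mu+i\tau)$ satisfies
\[\Re z\geq0\quad\text{or}\quad\Re z\leq-2\lambda.\]
If $\Re z<0$, write $z=i|z|e^{i\theta}$ with $0<\theta<\pi$. Then $-|z|^n\sin n\theta=\mu>0$. As $n$ is odd, this forces $\pi/n<\theta<\pi-\pi/n$. Therefore $-\Re z=|z|\sin\theta\geq n\lambda\sin(\pi/n)\geq2\lambda$, as claimed.

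Since $0<h'\leq\lambda$, in both cases $|h'+\Re z|\geq h'$, and so
\[h''+(h'+\Re z)^2\geq h''+(h')^2=\rho_N''/\rho_N\geq0.\]
Thus \eqref{kap} holds with $\kappa=1/(2x)$, and (i) follows from \eqref{pl} with $f=e^{-\mu t}v$.

(ii) Let $h=h_\lambda$ and $\kappa^2=\frac1{4x^2}+h''$. Now \eqref{kap} holds for every $s$, so \eqref{pl} holds for every real $\mu$. We first show that $A:=\|\kappa e^\psi\partial_x^{n-1}v\|$ satisfies
\begin{equation}
A^2\leq\|e^\psi Lv\|^2+2M\|e^\psi v\|^2.\label{top}
\end{equation}
For $M=0$ this is \eqref{pl} with $\mu=0$. For $M>0$, let $G(t):=e^{-Mt^2/2}$ and $\sigma\in\R$. Apply \eqref{pl} with $f=G(t-\sigma)G(t-t_0)v$ and $\mu=M(\sigma-t_0)$, keeping only the term $j=n-1$. This gives
\[
\iint G(t-\sigma)^2\kappa^2e^{2\psi}(\partial_x^{n-1}v)^2\,dx\,dt\leq\iint G(t-\sigma)^2e^{2\psi}\big(Lv-2M(t-\sigma)v\big)^2\,dx\,dt.
\]
Integrate over $\sigma\in\R$. Since $\int tG^2\,dt=0$ and $\int t^2G^2\,dt=\frac1{2M}\int G^2\,dt$, we obtain \eqref{top}.

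The lower derivatives are controlled by $A$. For $x\geq1$ we have $(\kappa^2)'\geq-2\kappa^2$, so $\omega:=\kappa e^\psi$ satisfies $\partial_x(\omega^2)\geq(2\lambda-2)\omega^2\geq\lambda\omega^2$. For $y=\partial_x^jv$ with $j\leq n-2$, it follows that
\[
\lambda\|\omega y\|^2\leq\iint\partial_x(\omega^2)\,y^2=-2\iint\omega^2y\,\partial_xy\leq2\|\omega y\|\,\|\omega\partial_xy\|.
\]
By iteration,
\begin{equation}
(\lambda/2)^{n-1-j}\|\kappa e^\psi\partial_x^jv\|\leq A,\qquad0\leq j\leq n-1.\label{low}
\end{equation}
As $\kappa\geq1/(2x)$, this gives $E(v)\leq CA$. Moreover, by \eqref{hl}, $(\lambda/2)^{2n-2}\kappa^2\geq4^{-n}\lambda^n\geq4M$ for $x\leq R$. So \eqref{low} with $j=0$ gives $2M\|e^\psi v\|^2_{L^2(D\setminus D_R)}\leq A^2/2$. Absorbing this term in \eqref{top} proves (ii).
\end{proof}

Lower order terms can be added at no cost.

\begin{lemma}\label{pert}
Let $V,g\geq0$ and $K:=\sup_{t\in[0,1]}\|xV(t)\|_{L^2(1,\infty)}<\infty$. Suppose that $v\in\X$ satisfies
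\begin{equation}
|Lv|\leq V\sum_{j=0}^{n-2}|\partial_x^jv|+g\quad\text{in }D.\label{ineq}
\end{equation}
There is $\lambda_0=\lambda_0(n,K)$ such that, if $\lambda\geq\lambda_0$ and $E(v)<\infty$, then the estimates of Theorem \ref{car} hold with $g$ in place of $Lv$.
\end{lemma}

\begin{proof}
Both weights satisfy $x\partial_x\psi\geq1$ in $D$, so $\omega:=x^{-1}e^\psi$ is nondecreasing in $x$. For fixed $t$ and $y=\partial_x^jv(t)$ with $j\leq n-2$, we therefore have
\[
\omega(x)^2y(x)^2\leq2\omega(x)^2\int_x^\infty|yy'|\leq2\|\omega y\|_{L^2(1,\infty)}\|\omega y'\|_{L^2(1,\infty)}.
\]
Multiplying by $(xV)^2$ and integrating over $D$, we get
\[
\|e^\psi V\partial_x^jv\|^2\leq2K^2\|\omega\partial_x^jv\|\,\|\omega\partial_x^{j+1}v\|\leq2K^2\lambda^{-1}E(v)^2.
\]
Thus $\|e^\psi Lv\|\leq\|e^\psi g\|+CK\lambda^{-1/2}E(v)$, and the last term is absorbed when $\lambda$ is large.
\end{proof}

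\section{Exponential decay}\label{sexp}
The first weight shows that $v$ decays exponentially whenever $g$ does. The second then gives a bound whose constant does not depend on $\lambda$.

\begin{Theorem}\label{exp}
In the setting of Lemma \ref{pert}, suppose that $\|e^{\lambda x}g\|<\infty$ for all $\lambda>0$. Then $\|x^{-1}e^{\lambda x}\partial_x^jv\|<\infty$ for all $\lambda>0$ and $j\leq n-1$, and
\begin{equation}
\|x^{-1}e^{\lambda x}v\|\leq C\|e^{2\lambda x}g\|\quad\text{for }\lambda\geq\lambda_0.\label{up}
\end{equation}
\end{Theorem}

\begin{proof}
Let $\lambda\geq\lambda_0$. For the weight in (i), $E(v)$ is finite because $\rho_N/x$ is bounded on $[1,\infty)$. Hence Lemma \ref{pert} gives
\[\|x^{-1}\rho_N\partial_x^jv\|\leq Ce^{(n\lambda)^n}\|e^{\lambda x}g\|,\qquad j\leq n-1.\]
Letting $N\to\infty$ proves the first assertion. It follows that $E(v)$ is finite for the weights in (ii) as well. Lemma \ref{pert} with $M=0$, together with \eqref{hl}, then gives \eqref{up}.
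\end{proof}

\section{Vanishing at intermediate times}\label{suni}
We now use the second weight with $M$ as large as Theorem \ref{car} allows.

\begin{Theorem}\label{lin}
For $0<r\leq\frac12$ there is $a=a(n,r)>0$ with the following property. Let $w\in C([0,1];H^{n+1}(\R))\cap C^1([0,1];L^2(\R))$ be real and satisfy
\begin{equation}
|Lw|\leq V\sum_{j=0}^{n-2}|\partial_x^jw|,\qquad\text{where }\sup_{t\in[0,1]}\|(1+x_+)V(t)\|_{L^2(\R)}<\infty.\label{hyp}
\end{equation}
If \eqref{dec} holds for this $a$, then $w(t_0)=0$ for all $t_0\in[r,1-r]$.
\end{Theorem}

\begin{proof}
It suffices to find $a$ for which $w(x,t_0)=0$ when $x>5$. Indeed, every translate of $w$ in $x$ satisfies the hypotheses with $a/2$ in place of $a$, so we may then double $a$ and translate.

We first remove the data at $t=0$ and $t=1$. Choose smooth functions $\chi(t)$ and $\eta(x)$ with $\chi(0)=1$, $\chi=0$ for $t\geq r/2$, $\eta=0$ for $x\leq1$, and $\eta=1$ for $x\geq2$. For $0\leq t\leq1$ put
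\[
W(t):=\chi(t)w(0)+\chi(1-t)w(1),\qquad v:=\eta\,(w-W).
\]
Since $v(0)=v(1)=0$, the extension of $v$ by zero belongs to $\X$. It satisfies \eqref{ineq} with
\[
g:=|Lv|\quad\text{for }1\leq x<2,\qquad g:=|LW|+V\sum_{j=0}^{n-2}|\partial_x^jW|\quad\text{for }x\geq2.
\]
In the region $x\geq2$, $|t-t_0|<r/2$, we have $g=0$ and $v=w$.

By \eqref{dec} and \eqref{int}, the norms of $w(0)$ and $w(1)$ in $H^n(I_m)$ are at most $Ce^{-am^\gamma/(n+1)}$ for $m\geq1$. By \eqref{hyp} and the embedding $H^1(I_m)\subset L^\infty(I_m)$, the same bound holds for $\|g\|_{L^2(I_m\times[0,1])}$. Young's inequality gives
\[
3\lambda m\leq\frac{am^\gamma}{n+1}+\delta\lambda^n,\qquad\text{where }\delta:=3^n\Big(\frac{n+1}a\Big)^{n-1}.
\]
Therefore, for $\lambda\geq1$,
\begin{equation}
\|e^{\lambda x}g\|\leq C\sum_{m\geq1}e^{2\lambda m-am^\gamma/(n+1)}\leq Ce^{\delta\lambda^n}.\label{g}
\end{equation}
We fix $a$ so large that $\delta\leq8^{-n-2}r^2$.

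Let $\psi$ be the weight in (ii) with $M=4^{-n-1}\lambda^n$. By Theorem \ref{exp}, $E(v)<\infty$. So for $\lambda\geq\lambda_0$, Lemma \ref{pert} gives
\begin{equation}
\|x^{-1}e^\psi v\|\leq C\|e^\psi g\|_{L^2(D\setminus D_2)}+C\|e^\psi g\|_{L^2(D_2)}+C\sqrt M\,\|e^\psi v\|_{L^2(D_R)}.\label{three}
\end{equation}
Since $\psi\leq2\lambda x$, the first term on the right is at most $Ce^{4\lambda}$. On the support of $g$ in $D_2$ we have $\psi\leq2\lambda x-Mr^2/8$. By \eqref{g}, the second term is thus at most
\[C\exp\big((2^n\delta-4^{-n}r^2/32)\lambda^n\big).\]
In $D_R$ we have $e^\psi\leq e^{2\lambda x}\leq e^{-\lambda R}x^{-1}e^{4\lambda x}$, and $\lambda R=\lambda^n$. By \eqref{up} and \eqref{g}, the third term is thus at most
\[C\lambda^{n/2}\exp\big((8^n\delta-1)\lambda^n\big).\]
By the choice of $a$, the last two bounds tend to $0$ as $\lambda\to\infty$. Hence \eqref{three} gives $\|x^{-1}e^\psi v\|\leq Ce^{4\lambda}$ for large $\lambda$.

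Suppose now that $w(x_0,t_0)\neq0$ for some $x_0>5$. By continuity there is a fixed compact interval $J\subset(5,\infty)$ such that, for large $\lambda$, $|v|\geq c$ on the rectangle $J\times\{|t-t_0|\leq M^{-1/2}\}$. On this rectangle $\psi\geq5\lambda-\frac12$. Therefore
\[c\,\lambda^{-n/4}e^{5\lambda}\leq\|x^{-1}e^\psi v\|\leq Ce^{4\lambda},\]
which is false for large $\lambda$.
\end{proof}

\section{Proofs of Theorem I and Theorem II}\label{smain}

\begin{proof}[Proof of Theorem I]
For $l=1,2$, the vector $U_l:=(u_l,\partial_xu_l,\dots,\partial_x^pu_l)$ belongs to $C([0,1];H^1(\R))$. In particular it is bounded, and \eqref{eq} shows that $u_l\in C^1([0,1];L^2(\R))$. Since $\nabla P(0)=0$, the mean value theorem gives
\begin{equation}
|Lw|=|P(U_1)-P(U_2)|\leq V\sum_{j=0}^p|\partial_x^jw|,\qquad V:=C(|U_1|+|U_2|).\label{mv}
\end{equation}
Let $\nu:=3/(n+1)$, so that $\alpha\nu\geq1$. By \eqref{int} and H\"older's inequality, $u=u_l(t)$ satisfies
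\begin{equation}
\sum_{m\in\mathbb Z}(1+m_+)^2\|u\|^2_{H^{n-2}(I_m)}\leq C\Big(\sum_{m\in\mathbb Z}(1+m_+)^{2\alpha}\|u\|^2_{L^2(I_m)}\Big)^{\nu}\|u\|_{H^{n+1}(\R)}^{2(1-\nu)}\leq C,\label{wt}
\end{equation}
uniformly in $t$. Thus \eqref{hyp} holds. Theorem \ref{lin} applies for every $r$, and by continuity $w\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem II]
Take $a=a(n,\frac12)$. By \eqref{mv}, \eqref{wt}, and Theorem \ref{lin}, $w(\frac12)=0$. It remains to prove uniqueness for the initial value problem. For this we use the energy estimate of \cite[Section 2]{I} with a single explicit weight.

Now \eqref{wt} holds with $|m|$ in place of $m_+$. Since $p+1\leq k+1\leq n-2$, the Sobolev embedding shows that $(1+|x|)V$ is bounded. This property and \eqref{mv} are preserved by the change of variables $(x,t)\mapsto(-x,1-t)$, so it suffices to consider $t\geq\frac12$.

The function $\varphi(x):=\log(1+e^x)$ satisfies $0<\varphi'\leq\varphi\leq C(1+|x|)\varphi'$ and $|\varphi^{(j)}|\leq C\varphi'$ for $2\leq j\leq n$. In particular $\varphi V\leq C\varphi'$. Integration by parts, which is justified by \eqref{wt}, gives constants $c_j\in\R$ such that
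\[
\frac d{dt}\int\varphi w^2+n\int\varphi'(\partial_x^kw)^2=\sum_{j=0}^{k-1}c_j\int\varphi^{(n-2j)}(\partial_x^jw)^2+2\int\varphi w\,Lw.
\]
By \eqref{mv} and Young's inequality, the right side is at most
\[\int\varphi'(\partial_x^kw)^2+C\sum_{j=0}^{k-1}\int\varphi'(\partial_x^jw)^2.\]
On each $I_m$ the function $\varphi'$ is comparable to a constant, uniformly in $m$. Hence \eqref{int} implies, for $j<k$ and $\varepsilon>0$, that
\[\int\varphi'(\partial_x^jw)^2\leq\varepsilon\int\varphi'(\partial_x^kw)^2+C_\varepsilon\int\varphi'w^2.\]
Taking $\varepsilon$ small, we obtain $\frac d{dt}\int\varphi w^2\leq C\int\varphi w^2$. By Gronwall's inequality, $w(t)=0$ for $t\geq\frac12$.
\end{proof}

\end{document}
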